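\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{Nonlinear Contextual Search via Crofton's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In contextual search, a learner repeatedly guesses the value of a hidden
function at an adversarial context and is told only whether the guess was too
high. For linear functions the problem is well understood. For the maximum of
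just a few linear functions the knowledge set is not convex, and the known
general-purpose algorithm takes exponential time.

We give an efficient algorithm for every problem in which the value is the
rightmost root of a degree-$k$ polynomial whose coefficients are linear in a
hidden vector in $\R^D$. This covers maxima of $k$ linear functions on $\R^d$,
with $D=O(d^k)$, as well as minima, convex networks of constant size and top
eigenvalues. The regret is $\tilde O(k^{3/2}\sqrt{DT})$ for both the symmetric
loss and the pricing loss. For pricing this is optimal up to logarithmic factors
for every fixed $k\ge2$. For the symmetric loss, regret independent of $T$ is
possible with unlimited computation, but we show that efficient algorithms cannot
improve the exponent $1/2$ in general, assuming the security of local
pseudorandom generators. For maxima of linear functions the obstacle appears at
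three pieces: two pieces admit regret $O(d^2\log(dT))$, whereas a better exponent
for three would yield a polynomial-time learner for intersections of two
low-weight halfspaces. The algorithm explores by guessing a root of a Gaussian
random polynomial, and its analysis rests on Crofton's formula.
\end{abstract}

\section{Introduction}

Binary search locates a number $\theta\in[0,1]$ by comparing it with guesses.
In \emph{contextual search}, as formulated by Paes Leme and Schneider
\cite{PLS18}, the number changes from round to round. It equals
$\theta_t=\ip{v}{u_t}$, where $v\in\R^d$ is hidden and the context $u_t$ is
picked by an adversary, and the learner gets a single comparison per context.
A guess $p$ is charged either the symmetric loss $|\theta-p|$ or the pricing
loss, which is the revenue forgone by posting the price $p$ to a buyer of value
$\theta$.

Paes Leme and Schneider obtained regret $O(d^4)$ and $O(d^4\log\log(dT))$ for
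these two losses. Liu, Paes Leme and Schneider \cite{LPS21} improved the bounds
to $O(d\log d)$ and $O(d\log\log T+d\log d)$, and Cosson et al.\ \cite{C26}
recently reached the optimal symmetric regret $O(\sqrt d)$ on the unit ball.
Little room is left in the linear problem.

Valuations, however, are often not linear. If an item is offered to $k$ buyers
and the seller sees only whether it sold, the relevant value is
\begin{equation}\label{eq:max}
\theta_t=\max_{1\le i\le k}\ip{v_i}{u_t}.
\end{equation}
The same formula describes a single buyer with an XOS valuation, and a minimum
in place of the maximum describes budgets and diminishing returns. The obstacle
here is computational. A sale tells us that one of $k$ inequalities holds without
telling us which, so the consistent parameters do not form a convex set. Liu et
al.\ \cite{LPS21} obtain symmetric regret independent of $T$ for any class of
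bounded covering dimension, but they maintain nets of exponential size. Moreover,
the feedback in (\ref{eq:max}), as a function of $(u_t,p_t)$, is given by an
intersection of $k$ halfspaces. Learning such intersections in polynomial time is
a long-standing open problem even for $k=2$.

We show that the learner's freedom to choose $p_t$ gets around this obstacle, and
we determine how far. We work with \emph{contextual search of degree $k$}, in
which $\theta_t$ is the rightmost root of a degree-$k$ polynomial with
coefficients linear in a hidden vector $w\in\R^D$. Degree one is the problem of
\cite{PLS18}. The value (\ref{eq:max}) is the rightmost root of
$\prod_i(z-\ip{v_i}{u_t})$, with $D=\binom{d+k}{k}$. Our results are as follows.

\begin{enumerate}
\item For both losses and every $k$, we give an algorithm with regret
$\tilde O(k^{3/2}\sqrt{DT})$ that uses $O(kD^2+k^3)$ operations per round
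(Theorem \ref{thm:main}). It needs no distributional assumption on the contexts
and no separation between roots. We know of no earlier polynomial-time algorithm
with regret $\mathrm{poly}(d)\,T^{1-\Omega(1)}$ against adversarial contexts, even
for the maximum of three linear functions.

\item For the pricing loss, two buyers already force regret
$\Omega(\sqrt{dT/\log T})$ whenever $\log T\lesssim d\le T$
(Theorem \ref{thm:lower}). In this range the optimal pricing regret in every
fixed degree $k\ge2$ is therefore $\tilde\Theta(\sqrt{DT})$, and it is attained
efficiently.

\item For the symmetric loss, logarithmic regret can be achieved efficiently in
degree two (Theorem \ref{thm:two}). For the maximum of three linear functions, an
efficient algorithm with regret $\mathrm{poly}(d)\,T^{1/2-c}$ would learn
intersections of two low-weight halfspaces in polynomial time
(Theorem \ref{thm:three}). In large constant degree, such an algorithm would break
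local pseudorandom generators (Theorem \ref{thm:prg}). Under that assumption,
requiring efficiency raises the regret from a constant to about $\sqrt T$.
\end{enumerate}

For (\ref{eq:max}) our running time and regret are polynomial in $d$ only when $k$
is fixed. Under the same assumption the exponent of $d$ must grow with $k$, and
the rightmost root cannot be replaced by the third largest
(Theorem \ref{thm:limits}). We do not determine the best exponent of $d$.

\paragraph{Techniques from Integral Geometry}
Write the polynomial of round $t$ as $\ip{w}{\phi_t(z)}$, where $\phi_t$ is a known
curve in $\R^D$. Each round hides one linear equation,
$\ip{w}{\phi_t(\theta_t)}=0$. If the values $\theta_t$ were revealed, we could
accumulate the matrices $\phi_t(\theta_t)\phi_t(\theta_t)^\top$ and finish by
linear algebra. One comparison with a uniformly random guess gives an unbiased
estimate of this matrix, but its noise does not shrink as the learner becomes more
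accurate.

We instead view the curve in the Euclidean structure given by the learner's
current uncertainty, project it to the unit sphere, and draw the guess according
to arc length. A hyperplane crosses the curve at most $k$ times, so by Crofton's
formula the projected curve has length at most $\pi k$ \emph{in every Euclidean
structure}. One bit therefore yields an estimate whose noise, relative to the
current uncertainty, is $O(k)$ at all times. This gives geometric convergence.
The same formula says how to draw the guess: take a real root of a Gaussian random
polynomial.

\paragraph{Applications and Other Related Work}
Learning to post prices goes back to Kleinberg and Leighton \cite{KL03}, and
adversarial contexts were treated in \cite{CLP20,LPV18}. As in Cosson et al.\
\cite{C26}, our state is a matrix rather than a knowledge set, and the analysis
tracks a quadratic form at the hidden vector. Their update is designed for linear
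values. Balcan, Constantin, Iwata and Wang \cite{BCIW12} learn XOS valuations with
$k$ clauses from i.i.d.\ bundles, also with price feedback, to within a factor
$O(k^\alpha)$ in time $d^{O(1/\alpha)}$. Max-affine regression has been studied
under random designs, for example in \cite{GPGR22}.

Several of our ingredients are known. Multiplying linear forms to linearize a
union of hyperplanes is the idea of generalized principal component analysis
\cite{VMS05}. Exploring at a fixed rate, and the accompanying $\sqrt T$ lower
bound, come from apple tasting \cite{HLL00}. Liu et al.\ \cite{LPS21} already showed
that covering dimension does not control pricing regret. The description of random
roots by arc length is that of Edelman and Kostlan \cite{EK95}. Our hardness
results use Vadhan's equivalence between learning and refutation \cite{V17} and
follow Daniely and Vardi \cite{DV21} in their use of local generators. For
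intersections of two halfspaces, the known algorithms take quasi-polynomial time
for low weights \cite{KOS04} and time $2^{O(\sqrt n)}$ in general
\cite{APS26,Lu26}.

\paragraph{Paper organization}
Section \ref{sec:prelim} defines the problem and Section \ref{sec:lower} proves
the lower bound for pricing. Section \ref{sec:exact} treats the easy case in which
values are revealed, and Section \ref{sec:crofton} recalls Crofton's formula. The
main algorithm is in Section \ref{sec:main}. Section \ref{sec:below} asks when
efficient algorithms can beat $\sqrt T$, and Section \ref{sec:free} shows that the
dependence on $T$ vanishes when exploration is free.

\section{Preliminaries}\label{sec:prelim}

\subsection{Contextual search of degree $k$}

The learner knows $k$, $D$, a horizon $T\ge2$ and a bound $B\ge2$. The adversary
fixes $w\in\R^D$ with $\norm w\le B$. The context of round $t$ is a map
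$\phi_t:\R\to\R^D$ whose coordinates are polynomials of degree at most $k$, with
$\norm{\phi_t(z)}\le B$ on $[0,1]$. It may depend on everything that happened in
earlier rounds. The adversary promises that
\[
P_t(z)=\ip{w}{\phi_t(z)}
\]
is monic of degree $k$ and has a real root $\theta_t\in[0,1]$ such that every
complex root has real part at most $\theta_t$. We call $\theta_t$ the
\emph{rightmost root}. The learner guesses $p_t\in\R$ and observes
$\sigma_t=\one\{p_t\le\theta_t\}$. The \emph{regret} is
$\E\sum_t\ell(\theta_t,p_t)$, for one of two losses.

\medskip
\noindent\textbf{Symmetric loss.} $\ell(\theta,p)=|\theta-p|$.

\smallskip
\noindent\textbf{Pricing loss.} $\ell(\theta,p)=\theta-p\one\{p\le\theta\}$.
\medskip

The linear problem is the case $k=1$, $w=(1,v)$, $\phi_t(z)=(z,-u_t)$.

\subsection{Examples}\label{sec:examples}

Let $V_1,\dots,V_d$ be hidden $k\times k$ matrices with entries of size $O(1)$, and
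put $V(u)=\sum_iu_iV_i$ for $u\in[-1,1]^d$. Then $\det(zI-V(u))$ is homogeneous of
degree $k$ in $(z,u)$ and monic in $z$. Let $w$ list its coefficients and let
$\phi_t(z)$ list the monomials of degree $k$ in $(z,u_t)$. Expanding the
determinant shows that we may take
\[
D=\binom{d+k}{k},\qquad \log B=O(k\log(2dk)).
\]
If $V(u)$ is symmetric or entrywise nonnegative, its top eigenvalue is a rightmost
root. As always, we assume that the values are scaled to lie in $[0,1]$.

Diagonal matrices give (\ref{eq:max}). The matrix
$\left(\begin{smallmatrix}0&a^\top\\a&0\end{smallmatrix}\right)$ gives the
Euclidean norm of a vector $a$ of hidden linear forms. The top eigenvalue of a
direct sum is the maximum of the top eigenvalues, and that of
$V\otimes I+I\otimes V'$ is their sum. Hence every formula of constant size that
combines hidden linear forms and their norms by sums and maxima has constant degree
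and $D=\mathrm{poly}(d)$. One example is a sum of a constant number of ReLU units.

\subsection{Notation and framework}\label{sec:frame}

We drop the index $t$ when the round is fixed. Besides $P(\theta)=0$, the main
algorithm uses only one consequence of the promise. A point $z\ge\theta$ is at
distance at least $z-\theta$ from every root, so
\begin{equation}\label{eq:growth}
|P(z)|\ge(z-\theta)^k\qquad\text{for all }z\ge\theta.
\end{equation}

Leftmost roots, such as minima of linear functions, reduce to rightmost roots by
\emph{reflection}: replace $\phi(z)$, $\theta$, $p$, $\sigma$ by
$(-1)^k\phi(1-z)$, $1-\theta$, $1-p$, $1-\sigma$. The feedback becomes
$\one\{p<\theta\}$. Section \ref{sec:main} is written so that it applies to both
ways of answering ties.

Running times count arithmetic operations on real numbers. Drawing a standard
Gaussian, and finding the real roots of a univariate polynomial of degree at most
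$2k$, each count as one operation.

\section{A lower bound for pricing}\label{sec:lower}

With two buyers, the first can conceal the second on all but a few products, and
looking for those products costs sales.

\begin{theorem}\label{thm:lower}
Let $T\ge d\ge2\lceil8\ln T\rceil+1$. For the values (\ref{eq:max}) with $k=2$,
$v_1,v_2\in[0,1]^d$ and nonnegative contexts with $\norm{u_t}_1\le1$, every
algorithm has pricing regret $\Omega(\sqrt{dT/\log T})$ on some instance. The same
bound holds in every degree $k\ge2$ with $D=d+1$ and $B=\sqrt D$.
\end{theorem}

\begin{proof}
Put $b=\lceil8\ln T\rceil$, $m=\lfloor(d-1)/(2b)\rfloor\ge1$ and
$N=\lfloor\sqrt{T/m}\rfloor\ge2$. By Hoeffding's inequality, a Hamming ball of
radius $b/4$ contains at most an $e^{-b/8}\le1/T$ fraction of $\{0,1\}^b$. We can
therefore greedily choose $N$ words at pairwise distance at least $b/4$. Appending
to each word its complement gives $c_1,\dots,c_N\in\{0,1\}^{2b}$ with
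$\ip{c_j}{c_j}=b$ and $\ip{c_i}{c_j}\le3b/4$ for $i\ne j$.

Reserve one coordinate $e_0$ and $m$ disjoint blocks of $2b$ further coordinates.
Let $v_1=\frac34e_0$. On each block let $v_2$ equal $c_J$, with $J$ uniform and
independent across blocks, and let $v_2$ vanish elsewhere. The blocks are visited
in turn. Within a block, for $j=1,\dots,N$, the context
$\frac12e_0+\frac1{2b}c_j$ is shown $N$ times. Its value is $1/2$ if $j=J$ and
$3/8$ otherwise. This uses $mN^2\le T$ rounds, and the rest are arbitrary.

Fix a block, the earlier blocks and the learner's random bits. Consider the run in
which all answers in this block are those for the value $3/8$. Call $j$
\emph{tested} if that run posts a price above $3/8$ on context $j$. If $J$ is the
$i$-th tested index, the real run agrees with this run until $J$ is tested, and by
then it has lost at least $i-1$ sales. If $J$ is untested, the two runs agree
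throughout and the real one loses at least $N/8$. So, in some order, the $N$ choices
of $J$ give losses of at least $0,\frac18,\dots,\frac{N-1}8$. The expected total
loss is at least $m(N-1)/16=\Omega(\sqrt{mT})$.

For the last claim take $w=(1,v_2)$ and
$\phi_t(z)=z^{k-2}(z-\frac38)\,(z,-u_t)$.
\end{proof}

\section{The case of revealed values}\label{sec:exact}

As a warm-up, suppose that $\theta_t$ is revealed after each round. Let $W_t$ be
the span of the vectors $\phi_s(\theta_s)$ for $s<t$. Guess the largest
$z\in[0,1]$ with $\phi_t(z)\in W_t$, or $0$ if there is none.

Since $w$ is orthogonal to $W_t$, every such $z$ is a root of $P_t$ and hence at
most $\theta_t$. So the guess is wrong only when $\phi_t(\theta_t)\notin W_t$. In
that case the dimension of the span grows, and there are at most $D$ wrong guesses.

This learner never factors a polynomial and never finds consistent parameters
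$v_i$. It certifies lower bounds on $\theta_t$, and it makes progress whenever its
bound is not tight. We will keep both features, replacing the subspace by a positive
definite matrix that can be updated from one bit.

\section{Interlude: Crofton's Formula}\label{sec:crofton}

A uniformly random hyperplane through the origin separates two unit vectors at
angle $\alpha$ with probability $\alpha/\pi$. Summing over short arcs, the length of
a spherical curve is $\pi$ times the expected number of its intersections with the
hyperplane. We use the following standard form.

\begin{theorem}[Crofton's formula; see {\cite[Theorem 3.1]{EK95}}]\label{thm:crofton}
Let $f:[a,b]\to\R^D\setminus\{0\}$ have polynomial coordinates, let
$e=f/\norm f$, and let $g$ be a standard Gaussian vector. For every bounded
measurable $h$,
\[
\E\sum_{z\in(a,b):\ \ip{g}{f(z)}=0}h(z)=\frac1\pi\int_a^bh(z)\norm{e'(z)}\,dz .
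\]
\end{theorem}

If $f$ has degree at most $k$, then $\ip gf$ is almost surely a nonzero polynomial
and the sum has at most $k$ terms. Taking $h=\one\{e'=0\}$ shows that, almost
surely, $e'\ne0$ at each of these roots.

\section{Binary feedback}\label{sec:main}

\subsection{Probing}

Fix an accuracy $\delta\in(0,1)$ and a failure probability $\beta\in(0,1)$, and set
\[
\eps=\frac{\beta\delta^{2k}}{B^2},\qquad
\lambda=\frac{\eps}{2B^2},\qquad
\eta=\frac1{160(k+1)^2},\qquad
M=\frac{4D}{\eta}\log\Big(1+\frac1\lambda\Big).
\]
Thus $M=O\big(k^2D\,(k\log\frac1\delta+\log\frac B\beta)\big)$. The state of the
learner is a positive definite $D\times D$ matrix $A$, initially the identity. We
write $\Sigma=A^{-1}$. Given the context $\phi$, define
\[
\psi(z)=\phi(z)^\top\Sigma\,\phi(z),\qquad
Z=\{z\in[0,1]:\psi(z)\le\eps\},\qquad L=\max(Z\cup\{0\}).
\]
The condition $z\in Z$ takes the place of $\phi_t(z)\in W_t$ in the warm-up. Call
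the state \emph{valid} if $w^\top Aw\le B^2/\beta$.

\begin{lemma}\label{lem:cert}
If the state is valid, then $|P(z)|\le\delta^k$ for all $z\in Z$, and
$\theta\ge L-\delta$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $P(z)^2\le(w^\top Aw)\,\psi(z)\le\delta^{2k}$ on $Z$. If
$L>\theta$, then $L\in Z$, and (\ref{eq:growth}) gives $(L-\theta)^k\le\delta^k$.
\end{proof}

Call a round \emph{active} if $L<1$ and the guess $L$ would be answered with
$\sigma=1$. In an active round $\theta\ge L$, and in an inactive round
$\theta\le L$. The learner does not know which rounds are active.

If $L<1$, then $\psi>\eps$ on $(L,1]$, so $\psi\ge\eps$ on $[L,1]$. On this
interval we may define
\[
e(z)=\frac{\Sigma^{1/2}\phi(z)}{\sqrt{\psi(z)}},\qquad
F(z)=\frac{\phi(z)\phi(z)^\top}{\psi(z)}=A^{1/2}e(z)e(z)^\top A^{1/2}.
\]
The curve $e$ lies on the unit sphere. Algorithm \ref{alg:probe} uses one comparison
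to estimate $F(\theta)$ and adds a small multiple of the estimate to $A$.

\begin{algorithm}[h]
\caption{Probe}\label{alg:probe}
\begin{algorithmic}[1]
\STATE Draw $\xi\sim N(0,\Sigma)$ and, independently, a uniform $j\in\{0,1,\dots,k\}$.
\IF{$j=0$ and $L<1$}
  \STATE set $p=L$ and $G=F(L)$.
\ELSIF{$j\ge1$ and $\ip{\xi}{\phi(z)}$ has at least $j$ distinct roots in $(L,1)$}
  \STATE let $p$ be the $j$-th smallest of these roots and set $G=\pi F'(p)/\norm{e'(p)}$.
\ELSE
  \STATE set $p=L$ and $G=0$.
\ENDIF
\STATE Guess $p$, observe $\sigma$, and let $Y=(k+1)\,\sigma G$.
\STATE Replace $A$ by $A^+=A+\eta Y$.
\end{algorithmic}
\end{algorithm}

In the next two lemmas the state and the context are fixed, and expectations are
over $\xi$ and $j$.

\begin{lemma}\label{lem:estimate}
In an inactive round, $Y=0$. In an active round, $\E Y=F(\theta)$. In both cases
$X=\Sigma^{1/2}Y\Sigma^{1/2}$ satisfies $\tr X^2\le20(k+1)^2$, and $A^+$ is positive
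definite.
\end{lemma}

\begin{proof}
If $L=1$, then $G=0$. In any other inactive round every guess $p\ge L$ is answered
with $0$. In an active round, each value of $j$ has probability $1/(k+1)$, and the
values $j\ge1$ enumerate all the roots in $(L,1)$. Theorem \ref{thm:crofton},
applied entrywise with $f=\Sigma^{1/2}\phi$, gives
\[
\E Y=F(L)+\frac1\pi\int_L^\theta\frac{\pi F'(z)}{\norm{e'(z)}}\norm{e'(z)}\,dz
=F(\theta).
\]
Here the quotient is read as $0$ where $e'=0$; at such points $F'=0$ too.

For the bound on $X$, the matrix $\Sigma^{1/2}G\Sigma^{1/2}$ is $0$, or $ee^\top$,
or $\pi(\tau e^\top+e\tau^\top)$ with $\tau=e'/\norm{e'}$, all evaluated at $p$. The
unit vectors $e$ and $\tau$ are orthogonal, so the trace of its square is at most
$2\pi^2<20$. Consequently the eigenvalues of $\eta X$ lie in $[-\frac12,\frac12]$,
and $A^+=A^{1/2}(I+\eta X)A^{1/2}$ is positive definite.
\end{proof}

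It matters that $Y$ is exactly zero in inactive rounds, and not just zero on average.
Noise then enters $A$ only in rounds that also bring progress. We measure progress by
\[
\Phi(A)=\log\det(I+A^{-1}/\lambda)\ge0 .
\]

\begin{lemma}\label{lem:potential}
In an active round, $\E\Phi(A^+)\le\Phi(A)-\eta/4$.
\end{lemma}

\begin{proof}
Let $S=\Sigma(\lambda I+\Sigma)^{-1}$, so that $0\preceq S\preceq I$. The inverse of
$A^+$ is $\Sigma^+=\Sigma^{1/2}(I+\eta X)^{-1}\Sigma^{1/2}$. We use the concavity of
$\log\det$, and then the inequality $(1+x)^{-1}\le1-x+2x^2$ for $x\ge-\frac12$:
\begin{align*}
\Phi(A^+)-\Phi(A)&\le\tr\big((\lambda I+\Sigma)^{-1}(\Sigma^+-\Sigma)\big)
=\tr\big(S\,((I+\eta X)^{-1}-I)\big)\\
&\le-\eta\tr(SX)+2\eta^2\tr X^2 .
\end{align*}
By Lemma \ref{lem:estimate}, the last term is at most $40\eta^2(k+1)^2=\eta/4$, and
$\E X=e(\theta)e(\theta)^\top$. Since $\theta\in[L,1]$, we have
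$\psi(\theta)\ge\eps$, and therefore
\[
1-e(\theta)^\top Se(\theta)
=\frac{\lambda\,\phi(\theta)^\top S\,\phi(\theta)}{\psi(\theta)}
\le\frac{\lambda B^2}{\eps}=\frac12 .
\]
So $\E\tr(SX)\ge\frac12$, and the expected change is at most $-\eta/2+\eta/4$.
\end{proof}

\begin{lemma}\label{lem:invariants}
Suppose that $A$ changes only through Probe, and that each decision to call Probe is
made before its random choices. Then:
\begin{enumerate}
\item[(a)] with probability at least $1-\beta$, the state is valid in all rounds;
\item[(b)] the expected number of calls made in active rounds is at most $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A call in an active round has $\E w^\top Yw=P(\theta)^2/\psi(\theta)=0$, and nothing
else changes $A$. Hence $w^\top Aw$ is a nonnegative martingale starting at
$\norm w^2\le B^2$, and (a) is the maximal inequality for such martingales. For (b),
sum Lemma \ref{lem:potential} over the rounds and use $\Phi\ge0$ and
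$\Phi(I)=D\log(1+1/\lambda)$.
\end{proof}

\subsection{Symmetric and pricing loss}

Because $M$ depends only logarithmically on $1/\delta$, we can afford $\delta=1/T$.
It remains to choose how often to probe.

\begin{algorithm}[h]
\caption{CroftonSearch}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $\delta=\beta=1/T$, $q=\min\{1,\sqrt{M/T}\}$ and $A=I$.
\FOR{$t=1$ to $T$}
  \STATE Compute $L$ from $A$ and $\phi_t$.
  \STATE With probability $q$ call Probe. Otherwise guess $\max\{0,L-\delta\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For both the symmetric loss and the pricing loss, CroftonSearch
(Algorithm \ref{alg:main}) has regret at most
\[
2\sqrt{MT}+2=O\Big(k\sqrt{DT\,(k\log T+\log B)}\Big).
\]
The same bound is achievable for leftmost roots.
\end{theorem}

\begin{proof}
All guesses lie in $[0,1]$, so each round costs at most $1$ and we may assume
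$M\le T$. Whether a round is active is determined before its coin is tossed. By
Lemma \ref{lem:invariants}(b), the expected number of active rounds is therefore at
most $M/q$. The expected number of probes is $qT$, and the expected number of rounds
with an invalid state is at most $\beta T$.

In each remaining round, $L-\delta\le\theta\le L$ by Lemma \ref{lem:cert}. The guess
then lies in $[\theta-\delta,\theta]$ and costs at most $\delta$ under either loss.
The regret is at most $M/q+qT+\beta T+\delta T=2\sqrt{MT}+2$.

For leftmost roots, reflect as in Section \ref{sec:frame} and guess $L$ in the rounds
without a probe. In the remaining rounds just described, this is again a guess in
$[\theta-\delta,\theta]$ in the original coordinates.
\end{proof}

\begin{corollary}
For the maximum or the minimum of $k$ hidden linear functions on $\R^d$, and for the
other examples of Section \ref{sec:examples}, the regret under either loss is
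\[
O\Big(k^{3/2}\sqrt{\tbinom{d+k}{k}\,T\log(dkT)}\Big).
\]
\end{corollary}

\subsection{Efficient implementation}

We store only $\Sigma$. Write $\phi(z)=C\,(1,z,\dots,z^k)^\top$ with
$C\in\R^{D\times(k+1)}$, and compute $\Gamma=C^\top\Sigma C$. This matrix gives the
coefficients of $\psi$. If $\psi(1)\le\eps$, then $L=1$. Otherwise $L$ is the largest
root of $\psi-\eps$ in $[0,1]$, or $0$ if there is none. The coefficient vector of
$\ip\xi\phi$ has distribution $N(0,\Gamma)$ and can be drawn directly. No square root
of $\Sigma$ is needed, because
\[
\norm{e'}^2=\frac{\psi\cdot(\phi')^\top\Sigma\phi'-(\phi^\top\Sigma\phi')^2}{\psi^2}.
\]
Finally, the range of $G$ lies in the span of $\phi(p)$ and $\phi'(p)$, so the
Woodbury formula updates $\Sigma$ in $O(D^2)$ operations. A round takes
$O(kD^2+k^3)$ operations in all.

\section{Regret below $\sqrt T$}\label{sec:below}

This section concerns the symmetric loss. With unlimited computation the values
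(\ref{eq:max}) admit regret $\mathrm{poly}(k,d)$ \cite{LPS21}, so the question is what
an efficient algorithm can do.

\subsection{Degree two}

In degree two, once one root is located the other is a linear function of $w$, and
cutting planes apply again.

\begin{theorem}\label{thm:two}
In degree two there is a polynomial-time algorithm with symmetric regret
$O(D\log(DBT))$. For the maximum of two linear functions this is $O(d^2\log(dT))$.
\end{theorem}

\begin{proof}
Let $\delta=\beta=1/T$ and $\rho=\delta/(4B)$. Alongside $A$, we run Vaidya's
cutting-plane method \cite{Va96} on the box $[-2B,2B]^D$. It maintains a point $c$,
which it updates in polynomial time when given a halfspace with $c$ on its boundary.
After $K=O(D\log(DB/\rho))$ such cuts, no ball of radius $\rho$ lies in the box and in
all the halfspaces. We ignore degenerate cuts and cuts beyond the first $K$; neither
will occur while the state has always been valid.

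If $Z$ is empty, call Probe. Such a round is active, since $L=0\le\theta$, so there
are at most $M$ of them in expectation. If $Z$ is not empty, define
\[
r(x)=L-\ip{x}{\phi'(L)},\qquad g=\min\{1,\max\{L,r(c)\}\},
\]
and guess $g+3\delta$ or $g-3\delta$ with equal probability. If $g+3\delta$ is answered
with $1$, cut with the halfspace $\{r(x)\ge r(c)\}$. If $g-3\delta$ is answered with
$0$, cut with $\{r(x)\le r(c)\}$.

Consider such a round before the state first becomes invalid. Let $\theta'\le\theta$ be
the other root of $P$, so that $r(w)=\theta+\theta'-L$. We claim that
\begin{equation}\label{eq:two}
\big|\theta-\max\{L,r(w)\}\big|\le\delta .
\end{equation}
By Lemma \ref{lem:cert}, $|P(L)|\le\delta^2$, so one of the roots is within $\delta$ of
$L$. If it is $\theta'$, then $|r(w)-\theta|\le\delta$ and $L\le\theta+\delta$. If it is
$\theta$, then $|L-\theta|\le\delta$ and $r(w)\le\theta'+\delta\le\theta+\delta$. Either
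case gives (\ref{eq:two}).

If $\theta\ge g+3\delta$, then $g<1$, so $g=\max\{L,r(c)\}$ and (\ref{eq:two}) gives
$r(w)\ge r(c)+2\delta$. If $\theta<g-3\delta$, then (\ref{eq:two}) gives
$\max\{L,r(w)\}<g-2\delta$. This forces $g\le r(c)$, and so $r(w)\le r(c)-2\delta$.
Markov's inequality for derivatives of polynomials gives $\norm{\phi'(L)}\le8B$. Hence
every cut keeps the ball of radius $\rho$ around $w$, and fewer than $K$ cuts are made.

A round with $|\theta-g|>3\delta$ produces a cut with probability $1/2$, so there are at
most $2K$ such rounds in expectation. The other rounds with $Z\neq\emptyset$ cost at most
$6\delta$ each. No round costs more than $3$, and the state becomes invalid with
probability at most $\beta$. The regret is $O(M+K+\delta T+\beta T)$.
\end{proof}

\subsection{From low regret to refutation}

Let $\mathcal C$ be a class of Boolean functions. An \emph{embedding with gap}
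$\gamma\in(0,\frac14]$ assigns a hidden parameter to each $f\in\mathcal C$, and an
efficiently computable context to each point $x$, so that
\[
\theta=\tfrac12\ \text{ if }f(x)=0,\qquad
\theta\in[\tfrac12+\gamma,\tfrac34]\ \text{ if }f(x)=1 .
\]
A labeled example does not let us answer every guess, because a label $1$ does not
determine $\theta$. But a learner with regret well below $\sqrt T$ cannot afford to
explore blindly. When it asks a question that we cannot answer, it has in effect
predicted a rare label.

\begin{lemma}\label{lem:refute}
Suppose an algorithm has regret at most $R\ge1$ over $T$ rounds on all instances of an
embedding with gap $\gamma$. Let $H=\lceil20R/\gamma\rceil$ and assume $T\ge1000H^2$.
Then there is a test on $T$ labeled points, using one run of the algorithm, such that
for every sequence of points:
\begin{enumerate}
\item[(a)] if the labels come from some $f\in\mathcal C$, it accepts with probability at
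least $0.8$;
\item[(b)] if the labels are independent fair bits, it accepts with probability at most
$0.2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The test accepts at once if fewer than $T/3$ labels equal $1$. Otherwise it keeps every
point with label $0$, keeps each point with label $1$ independently with probability
$\rho=1/(10H)$, and feeds the kept points to the algorithm in order. Call a guess
\emph{high} if it exceeds $\frac12+\frac\gamma2$. On label $0$ the test answers according
to $\theta=\frac12$. On label $1$ it accepts if the guess is high, and answers $\sigma=1$
if not. It rejects after $H$ high guesses on label $0$, or when the points run out.

(a) We may assume that at least $T/3$ labels equal $1$. The number of these that are kept
is binomial with mean at least $33H$. By Chebyshev's inequality it is at least $H$ with
probability at least $0.9$. The kept points, padded to length $T$, form a legal instance,
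and all answers given by the test are correct for it. By Markov's inequality, with
probability at least $0.9$ the full run on this instance loses less than
$10R\le H\gamma/2$. A high guess on label $0$ costs at least $\gamma/2$, and so does a
guess that is not high on label $1$. Thus there are fewer than $H$ of each kind. Some
label $1$ then receives a high guess before the test can reject.

(b) By Hoeffding's inequality, immediate acceptance has probability at most
$e^{-T/18}<0.1$. Consider the test with this first step removed. Given the past, and
given that the current point is kept, its label is $1$ with probability
$\rho/(1+\rho)\le\rho$, and the guess is made without access to that label. The test sees
at most $H$ high guesses, so it accepts with probability at most $H\rho=0.1$.
\end{proof}

The reductions below use only rational numbers. They apply in the Turing model, or in
any stronger model in which the corresponding hardness is assumed.

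\subsection{Three linear pieces}

\begin{theorem}\label{thm:three}
Suppose that, for some constants $a,c>0$, a polynomial-time algorithm has symmetric regret
$O(d^aT^{1/2-c})$ for the values (\ref{eq:max}) with $k=3$, $v_i\in[0,1]^d$ and contexts in
the probability simplex. Then intersections of two halfspaces on $\{0,1\}^n$ with integer
weights in $[-W,W]$ are PAC learnable, under every distribution, in time polynomial in $n$
and $W$.
\end{theorem}

\begin{proof}
Write the halfspaces as $h_j(x)=a_{j0}+\sum_ia_{ji}x_i>0$ for $j=1,2$, where
$a_{j0}\in\mathbb Z+\frac12$ and $|a_{j0}|\le nW+\frac12$. Then $|h_j|\ge\frac12$ on the cube.
Let $f(x)=1$ if $h_1(x)<0$ or $h_2(x)<0$, and $f(x)=0$ otherwise.

Take $d=2n$ and $u=(x,\one-x)/n$. With $\kappa=10nW$, give $v_j$ the entry
$\frac12-(a_{j0}+na_{ji})/\kappa$ at the coordinate of $x_i$, and the entry
$\frac12-a_{j0}/\kappa$ at the coordinate of $1-x_i$. These entries lie in
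$[\frac14,\frac34]$, and $\ip{v_j}{u}=\frac12-h_j(x)/\kappa$. Together with
$v_3=(\frac12,\dots,\frac12)$ this is an embedding with gap $1/(2\kappa)$.

The condition $T\ge1000H^2$ holds for some $T=\mathrm{poly}(n,W)$. Lemma \ref{lem:refute}
then gives a polynomial-time test that separates realizable labels from random labels on
every sequence of points. Vadhan \cite{V17} proved that such a test, which he calls
random-right-hand-side refutation, implies polynomial-time PAC learning of the class.
\end{proof}

\subsection{Higher degrees}

Theorem \ref{thm:three} reduces from an open problem. In higher degree we can use a standard
cryptographic assumption, the security of Goldreich's generator at polynomial stretch, in the
form stated in \cite{DV21}.

\begin{assumption}\label{as:prg}
For every $s>1$ there are a constant $r$ and a predicate $\chi:\{0,1\}^r\to\{0,1\}$ with the
following property. Let $x\in\{0,1\}^n$ be uniform, and let $S_1,\dots,S_{n^s}$ be independent
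uniform $r$-tuples of distinct indices. Given the tuples, no randomized polynomial-time
algorithm distinguishes the bits $\chi(x_{S_i})$ from independent fair bits with advantage
more than $1/3$.
\end{assumption}

\begin{theorem}\label{thm:prg}
Under Assumption \ref{as:prg}, for all $a,c>0$ there is a constant $k$ such that no
polynomial-time algorithm for contextual search of degree $k$ has symmetric regret
$O(D^aT^{1/2-c})$. This holds even if $B=D$ and all roots are real.
\end{theorem}

\begin{proof}
We may assume $c\le\frac12$. Fix an integer $s\ge(a+1)/c$ and take $r$ and $\chi$ from the
assumption. We embed the functions $S\mapsto\chi(x_S)$, using $w=(1,x)$ and $D=n+1$. List the
strings accepted by $\chi$ as $b_1,\dots,b_{N-1}$, and let
\[
h_0=h_N=1,\qquad h_j=\mathrm{dist}(x_S,b_j)-\tfrac12\quad(0<j<N),
\]
where dist is the Hamming distance. For a given $S$, each $h_j$ is linear in $w$, and
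$\frac12\le|h_j|\le r$. If $\chi(x_S)=0$, all the $h_j$ are positive. Otherwise exactly one is
negative. With $\mu=1/(8r)$, define
\[
Q(y)=\sum_{i=0}^N\mu^{i(i+1)}h_i\,y^{N-i}.
\]

We locate the roots of $Q$. For $0\le j\le N$, on the circle $|y|=\mu^{2j+1}$ the $i$-th term
has modulus $|h_i|\mu^{(i-j)^2}$ times a factor that does not depend on $i$. Since
\[
\sum_{i\ne j}|h_i|\mu^{(i-j)^2}\le\frac{2r\mu}{1-\mu}<\frac12\le|h_j|,
\]
the $j$-th term dominates the sum of the others. By Rouch\'e's theorem, exactly $N-j$ roots lie
inside this circle. So for $j=1,\dots,N$ the annulus $\mu^{2j+1}<|y|<\mu^{2j-1}$ contains exactly
one root, which is real because non-real roots come in conjugate pairs. As $Q(\mu^{2j+1})$ has
the sign of $h_j$, this root is positive exactly when $h_{j-1}h_j<0$.

Thus $Q$ has no positive root if $\chi(x_S)=0$. If $\chi(x_S)=1$ it has exactly two, both in
$(\gamma,\frac18)$, where $\gamma=\mu^{2N+1}$. Therefore
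\[
P(z)=(z-\tfrac12)\,Q(z-\tfrac12)
\]
gives an embedding of degree $k=N+1$ with constant gap $\gamma$. The curve $\phi$ is bounded on
$[0,1]$ by a constant depending on $r$, so $B=D$ is admissible for large $n$.

With $T=n^s$ we have $H^2=O(n^{2a}T^{1-2c})=o(T)$. Lemma \ref{lem:refute} gives a distinguisher
with advantage at least $0.6$, contradicting the assumption.
\end{proof}

In these instances $w$ takes only $2^n$ values, so the inefficient algorithm of \cite{LPS21} has
regret $O(n^2)$ on them for every $T$.

Theorems \ref{thm:three} and \ref{thm:prg} also hold for minima and leftmost roots, under either
loss. To see this, mirror the embeddings and the test around $\frac12$. All values remain in
$[\frac14,\frac34]$, so a guess at distance at least $\gamma/2$ from $\theta$ costs at least
$\gamma/2$ under the pricing loss too. Lemma \ref{lem:refute} uses no other property of the loss
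besides nonnegativity.

Finally, two restrictions in our upper bound are needed even for much weaker regret. The first
part below is essentially the reduction of \cite{DV21} for DNF formulas.

\begin{theorem}\label{thm:limits}
Under Assumption \ref{as:prg}, for all $a,c>0$ there are constants $k$ and $k'$ such that no
polynomial-time algorithm has symmetric regret
\begin{enumerate}
\item[(a)] $O(d^aT^{1-c})$ for the maximum of $k$ linear functions on $\R^d$, or
\item[(b)] $O(D^aT^{1-c})$ in the variant of degree $k'$ in which all roots are real and $\theta_t$
is the third largest root, counted with multiplicity.
\end{enumerate}
\end{theorem}

\begin{proof}
Keep the notation of the previous proof. In each case we arrange that
$\theta=\frac12+\gamma'\chi(x_S)$ for a constant $\gamma'>0$.

For (a), take $d=rn$ and $u=\frac1r\sum_{i=1}^re_{(i,S(i))}$, where $S(i)$ is the $i$-th entry of
$S$. For $0<j<N$ give $v_j$ the entry $\frac12+\frac1{8r}-\frac14|x_l-(b_j)_i|$ at coordinate
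$(i,l)$, so that $\ip{v_j}{u}=\frac12-h_j/(4r)$. Adding $v_N=(\frac12,\dots,\frac12)$ gives
$\gamma'=1/(8r)$. For (b), take $P(z)=y^2(y-\gamma)Q(y)$ with $y=z-\frac12$, which gives
$\gamma'=\gamma$.

The label now determines $\theta$. We can therefore run the algorithm on $T=n^s$ labeled tuples,
answer all its guesses, and compute its loss. On pseudorandom labels the loss is below $\gamma'T/8$
with probability $1-o(1)$, by Markov's inequality. On random labels each round costs at least
$\gamma'/2$ with conditional probability at least $\frac12$, so the loss is at least $\gamma'T/8$
with probability $1-o(1)$. This contradicts the assumption.
\end{proof}

\section{Free probes}\label{sec:free}

The factor $\sqrt T$ comes from paying for exploration, and not from receiving only one bit per
round. Suppose the learner announces an estimate $\hat\theta_t$, on which it is judged, and
separately compares $\theta_t$ with one threshold of its choice. Then an efficient guarantee
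independent of $T$, of the kind proved in \cite{PLS18} for degree one, holds in every degree.

\begin{theorem}
In this model, for every $\beta\in(0,1)$ there is an algorithm using $O((kD^2+k^3)\log T)$
operations per round such that
\[
\E\sum_{t=1}^T\max\{0,\theta_t-\hat\theta_t\}=O\big(k^2D\,(k+\log(B/\beta))\big),
\]
and, with probability at least $1-\beta$, $\hat\theta_t\le\theta_t$ in every round.
\end{theorem}

\begin{proof}
For $j=1,\dots,J=\lceil\log_2T\rceil$, keep a copy of the state with accuracy $2^{-j}$ and failure
probability $\beta2^{-j}$. Let $L_j$ and $M_j$ be its values of $L$ and $M$, so that
$M_j=O(k^2D(kj+\log(B/\beta)))$. Announce
\[
\hat\theta=\max\{0,\ \max_j(L_j-2^{-j})\},
\]
and call Probe for at most one copy, choosing copy $j$ with probability $q_j=2^{-j/2}/3$. These
probabilities sum to less than $1$. By Lemmas \ref{lem:cert} and \ref{lem:invariants}(a) and a union
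bound, with probability at least $1-\beta$ no estimate is too high.

In a given round let $i$ be the largest index of an inactive copy, or $0$ if there is none. Then
$\theta-\hat\theta\le2^{-i}$. If $i=J$ this is at most $1/T$, and otherwise copy $i+1$ is active. By
Lemma \ref{lem:invariants}(b), copy $j$ is active in at most $M_j/q_j$ rounds in expectation. The
expected sum is thus at most $1+\sum_j2^{1-j}M_j/q_j=1+6\sum_j2^{-j/2}M_j$, which is the stated bound.
\end{proof}

\end{document}
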